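\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\operatorname{E}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\eps}{\varepsilon}

\title{The write cost of dynamic proofs of retrievability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic proof of retrievability lets a client update $n$ blocks held by an untrusted server and check, with a short audit, that every block can still be recovered. The standard schemes with short audits keep a log of erasure-coded files that they repeatedly merge, at a cost of $\Theta(\log n)$ memory accesses per write. It has been open whether any growing overhead is necessary.

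We show that it is, whatever codes and cryptography a scheme uses. If audits have error $2^{-\lambda}$ and cost $K\lambda$, then the optimal amortized write cost is $\Theta(\log n/\log K)$ for all $K\ge\log^{1+\eps}n$. For constant $K$ and $\lambda\ge\sqrt{\log n}$ it is $2^{\Theta(\sqrt{\log n})}$. The proof carries the search-tree lower bound for merge compaction over to arbitrary coded storage.
\end{abstract}

\section*{Introduction --- outsourced storage and proofs of retrievability}

A client who stores data remotely would like to know that all of it is still there, without downloading it. \emph{Proofs of retrievability} (PoRs)~\cite{JK,SW,DVW} provide this. The client stores an authenticated erasure code of the data, and an \emph{audit} samples about $\lambda$ symbols. A server that has lost any data has lost many symbols, so it passes with probability at most $2^{-\lambda}$.

Updates are the difficulty. A write that changes only a few cells can be undone by the server, and a short audit is unlikely to look at those cells. The Iris system~\cite{Iris} avoids this with about $\sqrt n$ blocks of client storage and audit cost. Cash, K\"up\c{c}\"u and Wichs~\cite{CKW} gave the first scheme with all costs polylogarithmic, using oblivious RAM. Shi, Stefanov and Papamanthou~\cite{SSP} and Chandran, Kanukurthi and Ostrovsky~\cite{CKO} instead keep recent writes in a hierarchy of erasure-coded files, merged as in a log-structured database. The scheme of~\cite{SSP} makes $O(\log n)$ amortized block accesses per write and $O(\lambda\log n)$ per audit.

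Could a better code, or stronger cryptography, give constant write cost with audits of polylogarithmic cost? We show that the answer is no, and we determine the write cost over most of the range of audit costs. We know of no earlier super-constant lower bound on the write cost of schemes with such audits.\footnote{Anthoine et al.~\cite{A} prove a trade-off between audit time and extra server storage, which does not involve writes. The lower bounds for memory checking~\cite{DNRV,BKV1,BKV2} apply to schemes with authenticated reads, but leave writes unconstrained when reads may have polylogarithmic cost. Merge schedules are known to be optimal among methods that keep uncoded items in sets~\cite{BS,MRYY}. Binomial trade-offs like ours are known for the number of updates in registration-based encryption and in accumulators~\cite{MQR,Qi}.}

\paragraph{Formal definition of a dynamic PoR.}
The \emph{data} is an array of $n$ blocks of $w$ bits, initially zero. The server's \emph{memory} consists of cells of $2w$ bits, with addresses of $2w$ bits. After a setup step, whose cost we ignore, the client and the server run a sequence of \emph{operations}. Each is an efficient interactive protocol with fresh random coins, where \emph{efficient} means polynomial time in $n$ and $w$. A \emph{write} replaces one block. An \emph{audit} ends with the client accepting or rejecting. Between operations the client keeps a secret state of $pw$ bits, and the server keeps only its memory. Within an operation both may use any amount of scratch space. Audits may change the memory and the client's state.

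A \emph{probe} reads or writes one cell. A scheme has \emph{write cost} $W$ and \emph{audit cost} $q$, for positive integers $W$ and $q$, if on every sequence of $a$ writes and $b$ audits the honest server makes at most $aW+bq$ probes in expectation. For a given $\lambda\ge 6$ we require two properties.
\begin{description}\itemsep0em
\item[Completeness.] With an honest server, each audit accepts with probability at least $7/8$.
\item[Retrievability.] There is an \emph{extractor} with the following guarantee. An efficient, possibly non-uniform adversary chooses a sequence of operations, plays the server in them, and then puts the server in a state of its choice. The extractor is given this state and the client's state, and outputs an array. Separately, one more audit is run from these two states. The probability that the audit accepts and the array differs from the current data is at most $2^{-\lambda}$.
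\end{description}
The extractor may be inefficient and sees the server's whole state, so this requirement is weak. The usual one~\cite{CKW} asks for black-box extraction, with negligible failure probability, from any server that passes with inverse-polynomial probability. It implies ours with $\lambda$ equal to any constant times the logarithm of the security parameter. We omit reads because the lower bounds do not need them. Logarithms are base 2.

\paragraph{Merge schedules.}
Our starting point is the analysis of Bigtable compaction by Mathieu, Staelin, Young and Yousefi~\cite{MSYY}. A \emph{merge schedule} keeps a stack of files. At step $t$ it pushes a new file and then merges some files at the top of the stack, possibly just the new one, into a single file. In \emph{linear compaction} the new file has length $\ell_t>0$. Step $t$ costs the length of the merged file plus $r_t$ times the resulting stack size, and $\opt$ is the least total cost.

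Consider a binary search tree on the steps. The \emph{left depth} and \emph{right depth} of $t$ are the numbers of left and right edges on the path from the root to $t$. Let $\ell[L_t]$ be the total length in the left subtree of $t$, and let $r[R_t]$ be the sum of the $r_s$ in its right subtree. We use two results of~\cite{MSYY}.
\begin{description}\itemsep0em
\item[(F1)] (\cite[\S2]{MSYY}) Each tree defines a schedule in which the stack size after step $t$ is one plus the right depth of $t$, and the $t$th file takes part in one plus its left depth many merges.
\item[(F2)] (\cite[\S3]{MSYY}) For every tree, $\sum_t \big(\ell_t+r_t+\min\{\ell[L_t],r[R_t]\}\big)\le\opt$. For some tree this sum is at least $\opt/2$.
\end{description}

\paragraph{Summary of main theorems}
\begin{description}\itemsep0em
\item[Theorem~\ref{thm:tree} (search-tree bound).] \emph{A bound of the form in (F2) holds for every dynamic PoR. Roughly, each node of a search tree on time forces a number of probes proportional to the smaller of two weights: the writes on its left and the audits on its right.}
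\item[Theorem~\ref{thm:lower} (lower bound).] \emph{Every scheme satisfies $\binom{W+h}{h}\ge(n/(3(p+q+\lambda)))^{\Omega(1)}$, where $h=O(1+(q/\lambda)\log 2W)$.}
\item[Theorem~\ref{thm:upper} (construction).] \emph{If $\binom{d+h}{h}>n$ and $1\le g\le w$, then, given a secure message authentication code, there is a scheme with $W=O(2^gd)$ and $q=O(h(1+\lambda/g))$.}
\item[Theorem~\ref{thm:regimes} (the trade-off).] \emph{For $p,q,\lambda\le n^{1-\eps}$, the optimal write cost obeys these bounds:}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{audit cost} & \text{lower bound} & \text{upper bound}\\ \hline
O(K\lambda),\ K\ge\log^{1+\eps}n & \Omega(\log n/\log K) & O(\log n/\log K)\\
O(\lambda\log n) & \Omega(\log n/\log\log\log n) & O(\log n)\ \ \text{(known)}\\
O(\lambda),\ \lambda\ge\sqrt{\log n} & 2^{\Omega(\sqrt{\log n})} & 2^{O(\sqrt{\log n})}
\end{array}
\]
\end{description}

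\paragraph{Techniques.}
In (F2), a search tree certifies a lower bound for all schedules, not just its own. Each node offers a choice between two expenses: rewriting the data on its left, or keeping that data separate and paying for it in the reads on its right. We prove that a PoR faces the same choice, with audits in place of reads, although it need not have files at all.

To charge probes to nodes we use the information-transfer method of P\u{a}tra\c{s}cu and Demaine~\cite{PD}, who also used trees of high degree to get trade-offs. Larsen and Nielsen~\cite{LN} applied that method to oblivious RAM. Combining a replay of stale cells with a compression argument goes back to work on memory checking~\cite{DNRV,BKV1}.

The new step is Lemma~\ref{lem:split}. An audit has no answer that carries information, so the usual transfer argument does not apply to it. Our adversary rolls back a random subset of the cells written in one interval. It passes the audit only with exponentially small probability, but that is enough for a counting argument, and it needs no knowledge of how the audit chooses its probes.

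The construction is the coded log of~\cite{SSP,CKO} with two changes. The schedule is a lopsided tree, as in the binomial transforms of Bentley and Saxe~\cite{BS}, and the rate of the code is a parameter. The rewinding extractor is standard~\cite{JK,SW,DVW}.

\paragraph{Remarks.}
The lower bounds hold for append-only data. They count the server's probes, so they bound communication only when the server does no computation of its own. Our construction matches them in the model above: its costs are amortized, and the client uses large scratch space during a merge. The scheme of~\cite{SSP} does not need such space.

We do not close the gap of $\log\log\log n$ in the middle row of the table. We have not optimized constants.

\section{A search-tree bound for every scheme}

Fix a scheme. A \emph{test sequence} is a fixed order of writes and audits, with at most $n$ writes, in which the $i$th write stores an independent uniformly random block at position $i$. Unless stated otherwise, probabilities refer to an honest execution of a test sequence.

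\begin{definition}
A \emph{split} is a pair $(I,J)$ of intervals of operations such that $J$ starts just after $I$ ends. Let $\ell(I)$ be the number of writes in $I$ and $b(J)$ the number of audits in $J$. Let $X(I,J)$ be the number of cells that are written during $I$ and probed during $J$.

A set of splits is \emph{nested} if, for any two of them, either their unions are disjoint or the union of one lies within a single side of the other.
\end{definition}

The nodes of a search tree on time give a nested set of splits.

\begin{definition}
For an integer $g\ge1$, let $\mu_g=1+\lfloor\lambda/(2g)\rfloor$. A split $(I,J)$ is \emph{$g$-admissible} if $\ell(I)\ge2(p+\lambda)$ and the expected number of cells written during $I$ is at most $2^g\ell(I)/1024$.
\end{definition}

\begin{theorem}[search-tree bound]\label{thm:tree}
For any test sequence and any nested set $\mathcal S$ of $g$-admissible splits, the expected number of probes is at least
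\[
\frac1{512}\sum_{(I,J)\in\mathcal S}\min\{\ell(I),\ \mu_g\,b(J)\}.
\]
\end{theorem}

The theorem follows from the next two lemmas by linearity of expectation.

\begin{lemma}\label{lem:charge}
If $\mathcal S$ is nested, every execution makes at least $\sum_{(I,J)\in\mathcal S}X(I,J)$ probes.
\end{lemma}
\begin{proof}
Charge each cell counted by $X(I,J)$ to its first probe in $J$. The last write to the cell before this probe is in $I$. A probe thus determines two operations, the one containing it and the one containing the previous write to its cell. It can be charged only by a split that has these two operations on opposite sides. A nested set has at most one such split.
\end{proof}

\begin{lemma}\label{lem:split}
If $(I,J)$ is $g$-admissible, then $\E[X(I,J)]\ge\min\{\ell(I)/512,\ \mu_g\,b(J)/8\}$.
\end{lemma}
\begin{proof}
Write $k=\ell(I)$, $\mu=\mu_g$ and $X=X(I,J)$. Suppose that $\E[X]<k/512$ and $\E[X]<\mu\,b(J)/8$.

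For an audit in $J$, let $Y$ count the cells written during $I$ whose first probe in $J$ is made by that audit. These counts sum to at most $X$, so some audit has $\E[Y]<\mu/8$. Call it the \emph{target}. Let $G$ be the event that, in the honest execution,
\begin{center}
\begin{tabular}{rl}
(a) & the target accepts,\\
(b) & $X\le k/64$,\\
(c) & $Y\le\mu-1$, and\\
(d) & at most $2^gk/128$ cells are written during $I$.
\end{tabular}
\end{center}
By completeness and Markov's inequality, each condition fails with probability at most $1/8$. Hence $\Pr[G]\ge1/2$.

\medskip\noindent\emph{The adversary.}
The adversary issues the test sequence and serves it honestly up to the target. Let $C$ be the set of cells that were written during $I$ and have not been probed since $I$ ended. Independently for each cell of $C$, the adversary \emph{keeps} the cell with probability $2^{-g}$. Otherwise it restores the contents that the cell had just before $I$. The server's final state is the resulting memory $M'$ and nothing else. In the target it runs the honest program on $M'$. This adversary is efficient.

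Let $D$ be the set of cells written during $I$ that are not restored. Call the outcome \emph{short} if $|D|\le k/32$.

\medskip\noindent\emph{Short outcomes often pass.}
Run the adversary and the honest execution with the same data and the same protocol coins. Condition on an honest execution in $G$. Only the choice of kept cells is still random.

The honest target probes exactly $Y$ cells of $C$. By (c), all of them are kept with probability
\[
2^{-gY}\ \ge\ 2^{-g(\mu-1)}\ \ge\ 2^{-\lambda/2}.
\]
In that case every probe of the target sees what it sees in the honest execution, so the target accepts by (a).

Independently of this, the expected number of other kept cells is at most $k/128$ by (d). With probability at least $1/2$ there are at most $k/64$ of them. Every remaining cell of $D$ is counted by $X$, so then $|D|\le k/32$ by (b). Therefore
\[
\Pr[\text{short, and the target accepts}]\ \ge\ \tfrac12\cdot2^{-\lambda/2}\cdot\tfrac12 .
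\]
By retrievability and $\lambda\ge6$,
\begin{equation}\label{eq:often}
\Pr[\text{short, and the extractor is correct}]\ \ge\ 2^{-\lambda/2-2}-2^{-\lambda}\ \ge\ 2^{-\lambda}.
\end{equation}

\medskip\noindent\emph{Short outcomes rarely determine the data.}
Fix the coins of the setup, of all operations and of the extractor, and fix all blocks written outside $I$. The $k$ blocks written in $I$ are still uniformly distributed. The memory just before $I$ is now fixed. Let the \emph{message} consist of the client's state at the end of $I$ and a list of the cells of $D$, each with its address and its contents at the end of $I$.

The message determines the extractor's output. To see this, copy the listed cells into the memory as it was just before $I$. Starting from this memory and the given client state, run the operations of $J$ that precede the target. Every cell that these operations probe in the real execution is either in $D$ or unchanged during $I$. So the run agrees with the real one. It ends with the client's true state and with the memory $M'$, which are the extractor's inputs.

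Each listed cell takes $4w$ bits, so short outcomes have at most $2^{pw+kw/8+1}$ different messages. No block is ever overwritten, so a correct output contains the $k$ blocks written in $I$. Using $k\ge2(p+\lambda)$,
\[
\Pr[\text{short, and the extractor is correct}]\ \le\ 2^{pw+kw/8+1-kw}\ \le\ 2^{1-7\lambda/4}\ <\ 2^{-\lambda}.
\]
This contradicts~\eqref{eq:often}.
\end{proof}

One consequence is that a scheme pays for an optimal merge schedule on each workload, not only in the worst case. The later sections do not depend on this.

\begin{corollary}
Suppose that audits write no cells and that each write changes at most $W$ cells. Let $g=10+\lceil\log W\rceil$. Consider a test sequence of rounds, where round $t$ has $\ell_t\ge2(p+\lambda)$ writes followed by $b_t$ audits, and put $r_t=\mu_gb_t$. The expected number of probes is at least
\[
\frac1{512}\Big(\frac{\opt}2-\sum_t(\ell_t+r_t)\Big),
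\]
where $\opt$ is the optimal cost of linear compaction on $\langle(\ell_t,r_t)\rangle_t$.
\end{corollary}
\begin{proof}
Take the tree from the second part of (F2). For each node $t$, split the rounds in its subtree between the writes and the audits of round $t$. These splits are nested and $g$-admissible. The split of $t$ has $\ell(I)\ge\ell[L_t]$ and $\mu_g\,b(J)\ge r[R_t]$. Apply Theorem~\ref{thm:tree}.
\end{proof}

\section{Lower bound on amortized costs}

\begin{theorem}[lower bound]\label{thm:lower}
Consider any scheme with write cost $W$ and audit cost $q$. Let $g=13+\lceil\log W\rceil$ and $h=\lceil q/\mu_g\rceil$. Then
\[
\binom{W+h}{h}\ \ge\ \Big(\frac n{3(p+q+\lambda)}\Big)^{1/8194}.
\]
\end{theorem}
\begin{proof}
We choose a workload whose write and audit budgets are equal, and a tree lopsided enough to balance the two weights at its nodes.

Write $\mu=\mu_g$ and let $s=\lceil2(p+\lambda)/(h\mu)\rceil$. A \emph{round} consists of $\ell=sh\mu$ writes followed by $sW$ audits. Put $r=sW\mu$, so that $\ell W=rh$. Since $h\mu<q+\mu\le q+\lambda$,
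\[
2(p+\lambda)\ \le\ \ell\ \le\ 3(p+q+\lambda).
\]
If $\ell>n$ the theorem is trivial, so assume $\ell\le n$.

Let $m=\min\{W,h\}$, $M=\max\{W,h\}$ and $B=2\lceil M/m\rceil$. Let $H$ be the largest integer with $\ell B^H\le n$. The test sequence has $N=B^H$ rounds. Because $q\le h\mu$, its expected number of probes is at most
\begin{equation}\label{eq:budget}
N(\ell W+sWq)\ \le\ 2N\ell W\ =\ 2Nrh .
\end{equation}
The \emph{cost} of an interval is the expected number of probes made in it. Since $2^g\ge8192\,W$, a split whose left side $I$ is a nonempty union of rounds is $g$-admissible whenever $I$ has cost at most $8W\ell(I)$.

There are $H$ \emph{levels}, one for each $u\in\{1,B,\ldots,B^{H-1}\}$. At level $u$, divide the sequence into \emph{groups} of $Bu$ consecutive rounds, and divide each group into $B$ \emph{parts} of $u$ consecutive rounds. We choose $g$-admissible splits at each level such that their terms $\min\{\ell(I),\mu\,b(J)\}$ sum to at least $N\max\{\ell,r\}/4$. There are two cases.

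\begin{description}
\item[\normalfont\emph{Case $h\ge W$, so $\ell\ge r$ and $(B/2)\,r\ge\ell$.}]
For each part $I$ in the first half of its group, let $J$ be the rest of the group after $I$. Then $\ell(I)=u\ell$ and $\mu\,b(J)\ge(B/2)\,ur\ge u\ell$.

By~\eqref{eq:budget}, the average cost of a part is at most $2Wu\ell$. So at most a quarter of all parts have cost above $8Wu\ell$. Half of all parts lie in first halves, so at least $N/(4u)$ of these splits are $g$-admissible. Their terms sum to at least $N\ell/4$.

\item[\normalfont\emph{Case $h<W$, so $\ell<r$ and $(B/2)\,\ell\ge r$.}]
For each part $J$ in the second half of its group, let $I$ be all of the group before $J$. Then $\mu\,b(J)=ur$ and $\ell(I)\ge(B/2)\,u\ell\ge ur$.

By~\eqref{eq:budget}, at least half of the $N/(Bu)$ groups have cost at most $4WBu\ell$. In such a group each of the $B/2$ splits is $g$-admissible, because $4WBu\ell\le8W\ell(I)$. Their terms, over all such groups, sum to at least $Nr/4$.
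\end{description}

The chosen splits are nested. Within a group they lie along one spine of a binary tree, and any split from a lower level lies inside a single part. Theorem~\ref{thm:tree} and~\eqref{eq:budget} now give
\[
\frac{HN\max\{\ell,r\}}{2048}\ \le\ 2N\ell W\ =\ 2Nrh .
\]
In the first case this says $H\le4096\,W$, and in the second it says $H\le4096\,h$. So $H\le4096\,m$ in both.

Finally, $B\le2(1+M/m)\le(1+M/m)^2$ and $(1+M/m)^m\le\binom{M+m}{m}$. By the choice of $H$,
\[
\frac n\ell\ <\ B^{H+1}\ \le\ B^{4097m}\ \le\ \binom{W+h}{h}^{8194}.\qedhere
\]
\end{proof}

\section{Schemes from merge schedules}

In this section we assume a message authentication code (MAC) whose keys and tags have $\kappa$ bits, where $\kappa+\lceil\log n\rceil\le w$. We assume that an attacker who has tagging and verification queries and runs in time $2^\lambda\cdot\mathrm{poly}(n,w)$ forges with probability at most $2^{-\lambda-1}$. We also assume that there are fewer than $2^w$ writes.

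\begin{theorem}[construction]\label{thm:upper}
Let $d,h,g$ be positive integers with $\binom{d+h}{h}>n$ and $g\le w$, and with $2^g\le\mathrm{poly}(n)$. There is a scheme with
\[
p=O(1),\qquad W=O(2^gd),\qquad q=(h+1)\big\lceil(\lambda+2)/g\big\rceil .
\]
Its extractor uses the server only as a black box and runs in time $2^\lambda\cdot\mathrm{poly}(n,w)$.
\end{theorem}
\begin{proof}
\emph{The schedule.}
The binary tree containing all nodes of left depth less than $d$ and right depth less than $h$ has
\[
\sum_{i<d}\sum_{j<h}\binom{i+j}{i}=\binom{d+h}{h}-1\ \ge\ n
\]
nodes. Fix an $n$-node subtree containing the root, and number its nodes in order. By (F1) it defines a schedule of $n$ steps with at most $h$ files on the stack, in which each new file takes part in at most $d$ merges.

\medskip\noindent\emph{Files.}
An \emph{entry} is a position together with a block. We regard it as an element of the field of order $2^{w+\lceil\log n\rceil}$. A file of $k\le n$ entries is stored as a Reed--Solomon codeword of length $2^gk$, so any $k$ symbols determine it. Each symbol occupies one cell, along with a tag on the triple (file name, index, symbol). Every file receives a new name, derived from the number of writes so far.

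The client keeps the MAC key and the number of writes. These determine the names, sizes and locations of the current files. To read a file of $k$ entries, it fetches $k$ cells and checks their tags. If this check ever fails, it rejects all later audits.

\medskip\noindent\emph{Operations.}
Writes are divided into epochs of $n$. A \emph{base} file of $n$ entries holds the data as it was at the start of the epoch. Each write pushes a one-entry file and performs the next merge of the schedule. In a merge, the client reads the files involved, concatenates their entries in time order, and stores the result as a new file. At the end of an epoch it reads all files, stores a new base, and empties the stack.

An audit requests $z=\lceil(\lambda+2)/g\rceil$ independent uniformly random cells from each of the at most $h+1$ files. It accepts if all their tags are valid. An honest server always passes.

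A merge costs at most $2^g+1$ probes per entry, and each entry is in at most $d$ merges. The end of an epoch costs at most $(2^g+2)n$ probes. This gives the stated $W$ and $q$.

\medskip\noindent\emph{Retrievability.}
Let $\delta=2^{-\lambda-1}$, so that $2^{-gz}\le\delta/2$. The extractor runs $\lceil16(n+\lambda)/\delta\rceil$ independent audits from the given states and collects the cells returned in the accepting ones. Call a file of $k$ entries \emph{complete} once $k$ of its indices have been collected. If all files become complete, the extractor decodes them and applies the logged entries to the base, in time order.

The whole experiment takes time $2^\lambda\cdot\mathrm{poly}(n,w)$, so a forgery occurs with probability at most $\delta$. Suppose there is none. Each pair (file name, index) is tagged with only one symbol, so every cell that passes a check is authentic. By induction over the writes, the files hold the right entries unless the client is already rejecting all audits. So the output is correct whenever all files become complete.

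It remains to bound the probability that the final audit accepts and some file stays incomplete. Condition on the two states. If an audit accepts with probability less than $\delta$, this probability is less than $\delta$.

Otherwise, consider one of the extractor's audits, run while some file is incomplete, and take the first such file. The $z$ requests to it all fall on collected indices with probability at most $2^{-gz}\le\delta/2$. So, whatever happened earlier, with probability at least $\delta/2$ the audit accepts and supplies a new index of this file. The files have at most $2n$ entries in all, so $2n$ such successes complete them. By a Chernoff bound, the extractor falls short with probability at most $e^{-(n+\lambda)}\le\delta$.

The total error is at most $2\delta=2^{-\lambda}$.
\end{proof}

Authenticated reads can be added by keeping a second copy of the data under a memory checker. Dwork, Naor, Rothblum and Vaikuntanathan~\cite{DNRV} give, for any $\Delta\ge2$, a checker with $O(\log_\Delta n)$ probes per write and $O(\Delta\log_\Delta n)$ per read. With $\Delta=K$ in part (iii) below and $\Delta=2$ in part (iv), this does not change the bounds on write cost.

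\section{The trade-off between writes and audits}

\begin{theorem}[the trade-off]\label{thm:regimes}
Fix $\eps>0$. Let $K\ge1$, and suppose that $p$ and $K\lambda$ are at most $n^{1-\eps}$. As $n\to\infty$, every scheme with audit cost $O(K\lambda)$ satisfies
\begin{enumerate}\itemsep0em
\item[(i)] $W=\Omega\Big(\log n\Big/\log\big(2+\frac{K\log\log n}{\log n}\big)\Big)$, and
\item[(ii)] $\log 2W=\Omega\big(\sqrt{(\log n)/K}\big)$.
\end{enumerate}
Given the MAC of Section 3, there are schemes with $p=O(1)$, audit cost $O(K\lambda)$, and
\begin{enumerate}\itemsep0em
\item[(iii)] $W=O(\log n/\log K)$, if $K\ge\log^{1+\eps}n$;
\item[(iv)] $W=2^{O(\sqrt{(\log n)/K})}\log n$, if $K\le\log n$ and $\lambda\ge\sqrt{(\log n)/K}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g$ and $h$ be as in Theorem~\ref{thm:lower}. Since $\mu_g>\lambda/(2g)$, we have $h=O(K\log2W)$. That theorem gives a constant $c=c(\eps)>0$ such that, for large $n$,
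\begin{equation}\label{eq:binom}
\log\binom{W+h}{h}\ \ge\ c\log n .
\end{equation}

\noindent\emph{(i)} We may assume $W<\log n$, so $h=O(K\log\log n)$. Put $x=(\log n)/W>1$ and $y=h/\log n$. The binomial coefficient is at most $(e(1+h/W))^W$, and $1+h/W=1+xy\le x(1+y)$. So~\eqref{eq:binom} gives
\[
cx\ \le\ \log(ex)+\log(1+y).
\]
Hence $x=O(\log(2+y))$, which is the claim.

\smallskip\noindent\emph{(ii)} The binomial coefficient is also at most $(W+1)^h$. So~\eqref{eq:binom} gives $K\log^2(2W)=\Omega(\log n)$.

\smallskip\noindent\emph{(iii)} Apply Theorem~\ref{thm:upper} with $g=1$, $h=\lceil K\rceil$ and $d=\lceil2(1+1/\eps)\log n/\log K\rceil$. For large $n$ we have $d\le\log n$, so $h/d\ge K^{\eps/(1+\eps)}$. Thus $\binom{d+h}{h}\ge(h/d)^d\ge n^2$. The write cost is $O(d)$ and the audit cost is $O(K\lambda)$.

\smallskip\noindent\emph{(iv)} Apply Theorem~\ref{thm:upper} with $g=\lceil\sqrt{(\log n)/K}\,\rceil$, $h=\lceil Kg\rceil$ and $d=2^gh$. Then
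\[
\binom{d+h}{h}\ \ge\ (1+2^g)^h\ >\ 2^{Kg^2}\ \ge\ n .
\]
Since $g\le\lambda+1$, the audit cost is $O(h\lambda/g)=O(K\lambda)$. The write cost is $O(4^gh)$, and $h=O(\sqrt{K\log n})=O(\log n)$.
\end{proof}

Parts (i) and (iii) give the first row of the table in the introduction. In particular, when $K=\log^Cn$ for a constant $C>1$, the optimal write cost is $\Theta(\log n/\log\log n)$. Parts (i) and (iv) with $K=\log n$ give the second row. Parts (ii) and (iv) with $K=1$ give the third.

\end{document}
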